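# A short proof of well-posedness for the Navier–Stokes–Cahn–Hilliard system on an evolving surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Sales proved existence and uniqueness of weak solutions of the tangential Navier–Stokes–Cahn–Hilliard system on a prescribed $C^3$ evolving surface. Their theorem allows variable viscosity and regular or logarithmic potentials. We give a short proof of the full result. In a suitable area-preserving parametrization, the transport terms caused by the motion of the surface cancel exactly. One energy estimate then gives existence for all the potentials. Uniqueness follows from Bochner's formula and Yudovich's argument. The only elliptic theory used is scalar.

## 1. Introduction

### Known results

For Model H in a fixed domain, with logarithmic potential and variable viscosity, Abels [1] constructed weak solutions. Giorgini, Miranville and Temam [7] proved their uniqueness in two dimensions by estimating differences in dual norms. On evolving surfaces, Caetano and Elliott [4] treated the Cahn–Hilliard equation, and Olshanskii, Reusken and Zhiliakov [12] treated the tangential Navier–Stokes equations.

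Elliott and Sales [5] combined and extended these methods to prove weak well-posedness of the coupled system. Theirs is the only proof of that theorem known to me. Later work concerns strong solutions with unmatched densities on $C^6$ surfaces [2], and the inertia-free system with constant viscosity on a stationary surface [13].

### What is new

We reprove Theorems 4.1, 4.2, 6.1 and 7.2, Proposition 6.3 and the results of §6.2 of [5] (arXiv numbering). No result from the papers above is used. There are three simplifications.

1. **The parametrization.** The proof in [5] follows the normal flow and treats the field $\tilde u$ that corrects the divergence as a perturbation. We follow the flow of the normal velocity *plus* $\tilde u$. This flow preserves area, and its tangential velocity gradient is symmetric. The system therefore becomes Model H for a time-dependent metric with a fixed area form (Lemma 4).

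   The term $\int\mu\,\tilde u\cdot\nabla\varphi$, which is the main obstacle in both energy estimates of [5], never arises. We need no special Galerkin basis, projection estimates, Bihari–LaSalle inequality or separate energy estimate for the logarithm.

2. **The dual norm.** We measure velocity differences with the Hodge Laplacian instead of a Stokes operator. A Stokes resolvent carries a pressure, which must be estimated when the viscosity varies [7]. The Hodge resolvent carries none (Lemma 1). This removes Stokes regularity theory, and the same identity gives Korn's inequality uniformly in time. We also never differentiate the resolvent in time.

3. **The end of the uniqueness proof.** All error terms but one obey a single bound. The last is handled by Hölder's inequality and Yudovich's argument [15]. This replaces the Brezis–Gallouët inequality and the logarithmic Gronwall lemma of Li and Titi used in [5, 7].

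As a by-product, no growth condition on the convex part of the potential is needed.

The ingredients are classical. The area-preserving flow is Moser's [11], and volume-preserving coordinates were used for moving Euclidean domains in [9]. The compactness argument is Hopf's [8], the bound on the mean of $\mu$ goes back to [10], and the use of dual norms follows [7].

## 2. The theorem

On a surface $\Gamma(t)\subset\mathbb R^3$ with unit normal $\nu$, let $\mathbb P=\mathbb I-\nu\otimes\nu$ and let $D$ be the componentwise tangential derivative. Put $\mathbb H=D\nu$ and $H=\operatorname{tr}\mathbb H$, and let $K$ be the Gauss curvature. For vector fields,
$$\nabla v=\mathbb PDv,\qquad E(v)=\tfrac12(\nabla v+\nabla v^T),\qquad \operatorname{div}v=\operatorname{tr}\nabla v,\qquad \operatorname{curl}v=-\operatorname{div}(\nu\times v).$$

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Gamma(t))$, and $\|\cdot\|_r$ for the $L^r$ norm. The spaces $\mathbf L^2$ and $\mathbf H^1$ consist of tangential fields, and $\mathbf H^{-1}=(\mathbf H^1)'$. Let $V_\sigma=\{v\in\mathbf H^1:\operatorname{div}v=0\}$, with closure $H_\sigma$ in $\mathbf L^2$. As in [5], $L^p_X$ is the space of $L^p$ functions of $t\in(0,T)$ with values in $X(\Gamma(t))$.

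**Assumptions.**

- **(A1)** $\Gamma_0$ is a closed connected oriented $C^3$ surface. There is $\Phi\in C^3([0,T]\times\Gamma_0;\mathbb R^3)$, with $\Phi_0=\mathrm{id}$, such that each $\Phi_t$ is an embedding onto $\Gamma(t)$. Moreover $|\Gamma(t)|=|\Gamma_0|$. The normal velocity is denoted by $V_N$.
- **(A2)** $\varepsilon>0$, and $\eta$ is Lipschitz with $0<\eta_*\le\eta\le\eta^*$.
- **(A3)** $F=F_1+F_2$. Here $F_1\in C^2(I)$ is convex on an open interval $I$, and $|F_1'|\to\infty$ at each finite endpoint of $I$. Also $F_2\in C^2(\mathbb R)$ and $|F_2'(r)|\le C(1+|r|)$. We extend $F_1$ to $\bar I$ by its limits.
- **(A4)** $f_T\in L^2_{\mathbf L^2}$, $u_0\in H_\sigma(\Gamma_0)$ and $\varphi_0\in H^1(\Gamma_0)$. The function $\varphi_0$ takes values in $\bar I$, has mean $m\in I$, and satisfies $F_1(\varphi_0)\in L^1$.

Connectedness and the bounds on $\eta$ are also used throughout [5]. The regular potentials of [5] have $I=\mathbb R$ and polynomial growth, so every $\varphi_0\in H^1$ is admissible. The logarithmic potential has $I=(-1,1)$ and
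$$F_1(r)=\tfrac\theta2\big[(1+r)\log(1+r)+(1-r)\log(1-r)\big],\qquad F_2(r)=\tfrac12(1-r^2).$$
In that case (A4) is the admissibility condition of [5].

Since $\int_{\Gamma(t)}HV_N=0$, we can solve $-\Delta\Psi=HV_N$. Set
$$\tilde u=\nabla\Psi,\qquad \mathbb S=\nabla\tilde u+V_N\mathbb H,\qquad B=f_T-\mathbb P\partial^\circ\tilde u-\mathbb S\tilde u .$$
Here $\partial^\circ$ is the derivative along $(1,V_N\nu)$ on $\mathcal G=\bigcup_t\{t\}\times\Gamma(t)$. Note that **$\mathbb S$ is symmetric**. The tangential fluid velocity is $u+\tilde u$, where $u$ is solenoidal.

The weak normal derivative is defined by
$$\int_0^T\langle\partial^\circ\varphi,\zeta\rangle=-\int_0^T(\varphi,\partial^\circ\zeta+HV_N\zeta)\tag{1}$$
for all $\zeta\in H^1(\mathcal G)$ vanishing near $t=0$ and $t=T$. For vector fields the same formula is used. Solenoidal tangential test fields define a derivative in $L^2_{V_\sigma'}$, and all tangential test fields define one in $L^2_{\mathbf H^{-1}}$.

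In [5, 12] the test functions are those whose pullback by the normal flow (the Piola pullback, for fields) is smooth in time. Mollifying the pullback in time shows that they are $H^1(\mathcal G)$-dense in ours. So the definitions agree.

A **weak solution** is a triple $u\in L^2_{V_\sigma}$, $\varphi,\mu\in L^2_{H^1}$ with
$$\partial^\circ u\in L^2_{V_\sigma'},\qquad \partial^\circ\varphi\in L^2_{H^{-1}},\qquad u(0)=u_0,\qquad\varphi(0)=\varphi_0,$$
that has the following properties for a.e. $t$. We have $\varphi\in I$ a.e., $F'(\varphi)\in L^1(\Gamma(t))$, and
$$\langle\partial^\circ u,w\rangle+\big((\nabla u)(u+\tilde u)+\mathbb Su,w\big)+2\big(\eta(\varphi)E(u+\tilde u),E(w)\big)=(B+\mu\nabla\varphi,w),\tag{2a}$$
$$\langle\partial^\circ\varphi,\zeta\rangle+\big((u+\tilde u)\cdot\nabla\varphi,\zeta\big)+(\nabla\mu,\nabla\zeta)=0,\tag{2b}$$
$$(\mu,\zeta)=\varepsilon(\nabla\varphi,\nabla\zeta)+\varepsilon^{-1}(F'(\varphi),\zeta)\tag{2c}$$
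for all $w\in V_\sigma$ and all bounded $\zeta\in H^1$. These are the equations of [5, §4]. Lemma 4 shows that the initial values make sense.

**Theorem.** *Assume (A1)–(A4).*

1. *There is a weak solution with $u\in L^\infty_{\mathbf L^2}$, $\varphi\in L^\infty_{H^1}\cap L^2_{H^2}$ and $F'(\varphi)\in L^2_{L^2}$. It satisfies (2b) and (2c) for all $\zeta\in H^1$.*
2. *If $F_2'$ is Lipschitz, the weak solution is unique. If also $\eta$ is constant, the difference of two solutions with the same mean $m$ is bounded in $V_\sigma'\times H^{-1}$ by a constant times its initial norm. The constant depends on the data.*
3. *The solution in part 1 has $\partial^\circ u\in L^2_{\mathbf H^{-1}}$. There is a unique $p\in L^2_{L^2}$ with zero spatial mean such that (2a), with $(p,\operatorname{div}w)$ added on the right, holds for all $w\in\mathbf H^1$.*

## 3. Two lemmas at a fixed time

We use Poincaré's inequality, Rellich's theorem, the embedding $W^{1,4}\subset C^0$, and the scalar estimates
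$$\|\zeta\|_r\le C\sqrt r\,\|\zeta\|^{2/r}\|\zeta\|_{H^1}^{1-2/r}\quad(2\le r<\infty),\qquad \|\zeta\|_{H^2}\le C(\|\Delta\zeta\|+\|\zeta\|).\tag{3}$$
The second holds whenever $\zeta\in H^1$ and $\Delta\zeta\in L^2$. These facts follow from their classical planar versions, using a finite atlas of $\Gamma_0$ composed with $\Phi_t$. The constants are therefore independent of $t$.

The Leray projection is $\Pi_tv=v-\nabla\chi$, where $\Delta\chi=\operatorname{div}v$. It is orthogonal in $\mathbf L^2$. By (3), it maps $\mathbf H^1$ to $V_\sigma$ with a uniform bound.

Integration by parts and the Ricci identity give Bochner's formula
$$(\nabla w,\nabla v^T)=(\operatorname{div}w,\operatorname{div}v)-(Kw,v).$$
It holds for tangential $C^2$ fields, and by density on $\mathbf H^1$. Pointwise,
$$\nabla w:(\nabla v-\nabla v^T)=\operatorname{curl}w\operatorname{curl}v,\qquad \nabla w:(\nabla v+\nabla v^T)=2E(w):E(v).$$
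Define $s_t(w,v)=(w,v)+(\operatorname{curl}w,\operatorname{curl}v)$. For $w\in V_\sigma$ and $v\in\mathbf H^1$ we obtain
$$s_t(w,v)=(\nabla w,\nabla v)+((1+K)w,v)=2(E(w),E(v))+((1+2K)w,v).\tag{4}$$
Also $\nabla w=Dw+\nu\otimes\mathbb Hw$. Taking $v=w$ thus gives, uniformly in $t$,
$$\|w\|_{H^1}^2\simeq s_t(w,w)\simeq\|w\|^2+\|E(w)\|^2\qquad(w\in V_\sigma).\tag{5}$$

**Lemma 1.** *Let $u,w\in V_\sigma$ satisfy $s_t(w,v)=(u,v)$ for all $v\in V_\sigma$. Then this equation holds for all $v\in\mathbf H^1$, and $\|w\|_{H^2}\le C\|u\|$.*

*Proof.* Both sides vanish when $v$ is a gradient, and $v-\Pi_tv$ is a gradient. This proves the first claim.

By (5), $\|w\|_{H^1}\le C\|u\|$. Take $v=\zeta\,\mathbb Pe_i$ with $\zeta\in H^1$, so that $\nabla v=\mathbb Pe_i\otimes\nabla\zeta-\zeta\nu_i\mathbb H$. The first equality in (4) shows that the Cartesian component $w_i$ solves
$$-\Delta w_i=u_i-(1+K)w_i+\operatorname{div}(\nu_i\mathbb Hw)+\nu_i\,\mathbb H:\nabla w$$
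weakly. Since $\mathbb H$ is $C^1$, the right side has $L^2$ norm at most $C\|u\|$. Apply (3). ∎

From now on we absorb $\varepsilon^{-1}$ into $F$. By moving an affine function from $F_1$ to $F_2$, we arrange that $F_1(m)=F_1'(m)=0$. Write $\beta=F_1'$ and $\gamma=F_2'$.

Choose compact intervals $I_k\uparrow I$, all containing a fixed interval $[m-\delta,m+\delta]$ with $\delta>0$. Let $\beta_k$ equal $\beta$ on $I_k$, extended continuously to $\mathbb R$ by constants. It is bounded, Lipschitz and nondecreasing. Put $F_{1,k}(r)=\int_m^r\beta_k$. Then $F_{1,k}\ge0$, and
$$F_{1,k}\le F_1\ \text{ on }\bar I,\qquad \beta_k^2\le\beta\beta_k\ \text{ on }I,\qquad |\beta_k(r)|\le\delta^{-1}\beta_k(r)(r-m)+C\ \text{ on }\mathbb R,\tag{6}$$
where $C=\max_{|r-m|\le\delta}|\beta(r)|$.

**Lemma 2.** *Let $g\in L^2$ and $\varphi\in H^1$, with $\varphi\in I$ a.e. and $\beta(\varphi)\in L^1$. Suppose that $\varepsilon(\nabla\varphi,\nabla\zeta)+(\beta(\varphi),\zeta)=(g,\zeta)$ for all bounded $\zeta\in H^1$. Then $\beta(\varphi)\in L^2$, $\varphi\in H^2$, and*
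$$(\beta(\varphi),-\Delta\varphi)\ge0,\qquad(\beta(\varphi)\nabla\varphi,w)=0\quad(w\in V_\sigma).$$

*Proof.* Taking $\zeta=\beta_k(\varphi)$ and using (6) gives $\|\beta_k(\varphi)\|\le\|g\|$. Fatou's lemma gives $\beta(\varphi)\in L^2$, and (3) gives $\varphi\in H^2$. The two displayed assertions hold for $\beta_k$ by integration by parts. They pass to the limit because $\beta_k(\varphi)\to\beta(\varphi)$ in $L^2$, by dominated convergence. ∎

## 4. Removing the motion of the surface

A subscript $0$ on an operator or inner product refers to $\Gamma_0$.

**Lemma 3.** *The fields $\tilde u$, $\nabla\tilde u$ and $\partial^\circ\tilde u$ are bounded, so $B\in L^2_{\mathbf L^2}$. The flow $X_t:\Gamma_0\to\Gamma(t)$ of*
$$W=V_N\nu+\tilde u$$
*consists of area-preserving $C^1$ diffeomorphisms. The map $t\mapsto X_t$ is $C^1$ into $C^1(\Gamma_0)^3$ and Lipschitz into $W^{2,4}(\Gamma_0)^3$.*

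*Proof.* Let $A=(D\Phi^TD\Phi)^{-1}$ on $T\Gamma_0$, and let $J$ be the Jacobian of $\Phi_t$. Both are $C^2$ in $(t,x)$. Up to a constant, $\Psi\circ\Phi_t$ is the mean-zero solution of
$$L_t\psi:=-\operatorname{div}_0(JA\nabla_0\psi)=J\,(HV_N)\circ\Phi_t .$$
The right side is $C^1$ in $(t,x)$.

For $j=0,1$, the operator $L_t$ is an isomorphism between the mean-zero subspaces of $W^{j+2,4}$ and $W^{j,4}$. This is the Lax–Milgram theorem together with scalar $L^p$ regularity [6, Ch. 9]. The operator and the right side are continuous in $t$ for $j=1$, and $C^1$ in $t$ for $j=0$. Inversion of operators is smooth, and $\tilde u\circ\Phi=D\Phi\,A\nabla_0\psi$. Hence
$$\tilde u\circ\Phi\in C([0,T];W^{2,4})\cap C^1([0,T];W^{1,4}),$$
which proves the first claim.

The field $W\circ\Phi-\partial_t\Phi$ is tangent to $\Gamma(t)$. So it equals $D\Phi\,b$ for a tangential field $b\in C([0,T];W^{2,4})\subset C([0,T];C^1)$ on $\Gamma_0$. The flow $\Theta_t$ of $b$ is $C^1$ and uniformly bi-Lipschitz.

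It is also bounded in $W^{2,4}$ (compare [3]). Indeed, if $b$ is $C^2$ in space, differentiating $\partial_t\Theta=b\circ\Theta$ twice gives
$$|\partial_tD^2\Theta|\le\|Db\|_\infty|D^2\Theta|+|D^2b\circ\Theta|\,|D\Theta|^2 .$$
Gronwall's lemma and a change of variables bound $\|D^2\Theta_t\|_4$ in terms of $\sup_t\|b\|_{W^{2,4}}$. For general $b$, approximate it in $C([0,T];W^{2,4})$ by such fields. Their flows converge uniformly, so the bound persists.

Now $X_t=\Phi_t\circ\Theta_t$. Its derivative $\partial_tX=(W\circ\Phi)\circ\Theta$ is continuous into $C^1$ and bounded in $W^{2,4}$. Finally, $\operatorname{div}W=HV_N+\Delta\Psi=0$, so $X_t$ preserves area by Liouville's formula. ∎

We identify a function $\zeta$ on $\Gamma(t)$ with $\zeta\circ X_t$, and a tangential field $v$ with $(DX_t)^{-1}(v\circ X_t)$. Multiplication by a $W^{1,4}$ function is bounded on $H^1$. So these identifications preserve $L^r$ and $H^1$, with uniformly equivalent norms. Expressions without a subscript $0$ are still computed on $\Gamma(t)$. A prime denotes the time derivative on $\Gamma_0$.

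Let $G=DX^TDX$, acting on $T\Gamma_0$. Both $G$ and $G^{-1}$ are $C^1$ in time into $C^0$, and Lipschitz in time into $W^{1,4}$. Since the area form is fixed,
$$\begin{gathered}\int_{\Gamma(t)}\zeta=\int_{\Gamma_0}\zeta,\qquad (v,w)=(Gv,w)_0,\qquad\nabla\zeta=G^{-1}\nabla_0\zeta,\\ \operatorname{div}v=\operatorname{div}_0v,\qquad\operatorname{curl}v=\operatorname{curl}_0(Gv).\end{gathered}\tag{7}$$
For the last two formulas, recall that the divergence depends only on the area form, and that $(\operatorname{curl}v)\,dA=dv^\flat$. In particular, $V_\sigma$, $H_\sigma$ and the space of mean-zero functions no longer depend on $t$.

**Lemma 4.** *Let $\varphi\in L^2_{H^1}$ and $u\in L^2_{V_\sigma}$. Then*
$$\varphi'=\partial^\circ\varphi+\tilde u\cdot\nabla\varphi,\qquad (Gu)'=\partial^\circ u+(\nabla u)\tilde u+\mathbb Su,\tag{8}$$
*where $Gu$ stands for the functional $(Gu,\cdot)_0$. In each identity, one side exists in $L^2_{H^{-1}}$ (respectively in $L^2_{V_\sigma'}$, or in $L^2_{\mathbf H^{-1}}$) if and only if the other does. In that case $\varphi\in C([0,T];L^2)$ and $u\in C([0,T];H_\sigma)$.*

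*Proof.* By Lemma 3, the test functions and fields in (1) correspond exactly to the elements of $L^2(0,T;H^1)\cap H^1(0,T;L^2)$ that vanish near the endpoints. By (7), solenoidal fields correspond to solenoidal fields.

For scalars, the chain rule gives $\zeta'=\partial^\circ\zeta+\tilde u\cdot\nabla\zeta$. Since $\operatorname{div}\tilde u=-HV_N$, integration by parts yields
$$(\varphi,\partial^\circ\zeta+HV_N\zeta)=(\varphi,\zeta')_0+(\tilde u\cdot\nabla\varphi,\zeta).$$
This proves the first identity.

Apply the same calculation to the Cartesian components of $u$ and of a test field $w$. The components of the latter are those of $DX\,w$, and
$$(DX\,w)'=DX\,w'+(DW\circ X)\,DX\,w.$$
Since $\mathbb PDW=\mathbb S$, we get
$$(u,\partial^\circ w+HV_Nw)=(Gu,w')_0+(u,\mathbb Sw)+((\nabla u)\tilde u,w).$$
The symmetry of $\mathbb S$ gives the second identity.

For continuity, recall that $L^2(0,T;\mathcal V)\cap H^1(0,T;\mathcal V')\subset C([0,T];\mathcal H)$ for every Gelfand triple $\mathcal V\subset\mathcal H\subset\mathcal V'$ [14, Ch. III, Lemma 1.2]. Apply this on $\Gamma_0$ to $\varphi$ and to $\Pi_0Gu$. The operator $\Pi_0G$ on $H_\sigma$ is coercive and continuous in $t$, so $u$ is continuous too. ∎

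By (8), system (2) is equivalent to
$$\langle(Gu)',w\rangle=\mathcal N(w):=\big(u\otimes u-2\eta(\varphi)E(u+\tilde u),\nabla w\big)+(B+\mu\nabla\varphi,w),\tag{9a}$$
$$\langle\varphi',\zeta\rangle=\mathcal M(\zeta):=(\varphi u-\nabla\mu,\nabla\zeta),\tag{9b}$$
$$(\mu,\zeta)=\varepsilon(\nabla\varphi,\nabla\zeta)+(\beta(\varphi)+\gamma(\varphi),\zeta).\tag{9c}$$
This system is posed in fixed spaces.

## 5. Existence

### Step 1. Approximation and a priori bounds

Choose increasing finite-dimensional spaces $V_n\subset V_\sigma$ and $Z_n\subset H^1(\Gamma_0)$ with dense unions, such that $1,\varphi_0\in Z_1$. We solve (9), with $\beta_k$ in place of $\beta$, for $u\in V_n$ and $\varphi,\mu\in Z_n$, using test functions from the same spaces. We take $\varphi(0)=\varphi_0$ and let $u(0)$ be the $\mathbf L^2$ projection of $u_0$.

Equation (9c) determines $\mu$ from $\varphi$. The mass matrices are positive definite and $C^1$ in $t$. So Carathéodory's theorem gives a local solution. Taking $\zeta=1$ in (9b) shows that $\varphi$ has mean $m$.

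Fix $\Lambda$ such that $F_2(r)+\Lambda(1+r^2)\ge1+r^2$, and set
$$\mathcal E=\tfrac12\|u\|^2+\tfrac\varepsilon2\|\nabla\varphi\|^2+\int_{\Gamma_0}\big[F_{1,k}(\varphi)+F_2(\varphi)+\Lambda(1+\varphi^2)\big].$$
Test the three equations with $u$, $\mu+2\Lambda\varphi$ and $\varphi'$ respectively. Since $\operatorname{div}u=0$,
$$(u\otimes u,\nabla u)=0,\qquad(\varphi u,\nabla\varphi)=0,\qquad(\mu\nabla\varphi,u)+(\varphi u,\nabla\mu)=0.$$
Therefore
$$\begin{aligned}\mathcal E'+2(\eta(\varphi) E(u),E(u))+\|\nabla\mu\|^2={}&(B,u)-2(\eta(\varphi) E(\tilde u),E(u))-2\Lambda(\nabla\mu,\nabla\varphi)\\&-\tfrac12(G'u,u)_0+\tfrac\varepsilon2\big((G^{-1})'\nabla_0\varphi,\nabla_0\varphi\big)_0 .\end{aligned}$$
Young's inequality gives
$$\mathcal E'+\eta_*\|E(u)\|^2+\tfrac12\|\nabla\mu\|^2\le C\mathcal E+\|B\|^2.$$
Here and below, $C$ is independent of $n$ and $k$. By (6), $\mathcal E(0)\le C$. Gronwall's lemma bounds $\mathcal E$, so the solution exists on $[0,T]$.

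Next, test (9c) with the mean-zero function $\varphi-m$. By Poincaré's inequality,
$$(\beta_k(\varphi),\varphi-m)\le(\mu-\gamma(\varphi),\varphi-m)\le C(1+\|\nabla\mu\|).$$
By (6), $\|\beta_k(\varphi)\|_1$ obeys a bound of the same form. So does $|\int\mu|$, by (9c) with $\zeta=1$. Together with (5), this proves
$$\|u\|_{L^\infty_{\mathbf L^2}}+\|u\|_{L^2_{V_\sigma}}+\|\varphi\|_{L^\infty_{H^1}}+\|\mu\|_{L^2_{H^1}}\le C.\tag{10}$$
By (3) with $r=4$, any triple satisfying (10) also satisfies
$$\|\mathcal N\|_{L^2_{\mathbf H^{-1}}}+\|\mathcal M\|_{L^2_{H^{-1}}}\le C.\tag{11}$$

### Step 2. Compactness

*Claim.* Let $(u_j,\varphi_j,\mu_j)$ satisfy (10) uniformly, with $u_j$ and $\varphi_j$ continuous into $L^2$. Suppose that (9a) and (9b) hold for test functions in $V_j$ and $Z_j$, that $u_j(0)\to u_0$ in $\mathbf L^2$, and that $\varphi_j(0)=\varphi_0$. Then a subsequence converges weakly in $L^2_{H^1}$, with $u_j$ and $\varphi_j$ converging strongly in $L^2_{L^2}$ and a.e. The limit satisfies (10), (9a), (9b) and the initial conditions.

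*Proof.* Pass to a weakly convergent subsequence. For fixed $w\in\bigcup V_n$ and large $j$, the functions $t\mapsto(Gu_j,w)_0$ are bounded in $H^1(0,T)$, by (11). The Arzelà–Ascoli theorem and a diagonal argument give $u_j(t)\rightharpoonup u(t)$ in $H_\sigma$ for every $t$.

The embedding $H_\sigma\subset V_\sigma'$ on $\Gamma_0$ is compact. So $u_j\to u$ in $L^2(0,T;V_\sigma')$, by dominated convergence. The inequality $(v,v)_0\le\|v\|_{V_\sigma}\|v\|_{V_\sigma'}$ then gives convergence in $L^2_{L^2}$, and (3) gives convergence in $L^2_{L^4}$. The same argument applies to $\varphi_j$. We may also assume convergence a.e.

It follows that $u_j\otimes u_j$ and $\varphi_ju_j$ converge in $L^1_{L^2}$. Likewise $\eta(\varphi_j)\nabla w$ and $\varphi_jw$ converge in $L^2_{L^2}$. Also $(\mu_j\nabla\varphi_j,w)=-(\nabla\mu_j,\varphi_jw)$. We can therefore pass to the limit in the time-integrated equations:
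$$(G(t)u(t),w)_0=(u_0,w)_0+\int_0^t\mathcal N(w),\qquad(\varphi(t),\zeta)_0=(\varphi_0,\zeta)_0+\int_0^t\mathcal M(\zeta).$$
The bound (10) survives by lower semicontinuity. By (11) and density, the identities hold for all $w\in V_\sigma$ and $\zeta\in H^1$. ∎

### Step 3. Passage to the limit

Fix $k$ and apply the claim as $n\to\infty$. The function $\beta_k+\gamma$ is continuous with linear growth, so (9c) also passes to the limit. We obtain a solution $(u_k,\varphi_k,\mu_k)$ of (9), with $\beta_k$ in place of $\beta$, that satisfies (10). Testing (9c) with $\beta_k(\varphi_k)$ gives
$$\|\beta_k(\varphi_k)\|\le\|\mu_k-\gamma(\varphi_k)\|.$$
So $\beta_k(\varphi_k)$ is bounded in $L^2_{L^2}$.

Apply the claim again as $k\to\infty$, and consider a point where $\varphi_k\to\varphi$.

- If $\varphi\in I$, then $\beta_k(\varphi_k)\to\beta(\varphi)$.
- If $\varphi\ge\sup I$, then $\liminf\beta_k(\varphi_k)\ge\beta(r)$ for every $r\in I$. So $\beta_k(\varphi_k)\to+\infty$.
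- If $\varphi\le\inf I$, then likewise $\beta_k(\varphi_k)\to-\infty$.

By Fatou's lemma, $\varphi\in I$ a.e. and $\beta(\varphi)\in L^2_{L^2}$. A bounded sequence in $L^2$ that converges a.e. converges weakly to the same limit. Hence (9c) holds for all $\zeta\in H^1$, and (3) gives $\varphi\in L^2_{H^2}$. This proves part 1.

## 6. Uniqueness

### Step 1. Two properties of every weak solution

By Lemma 4, $\|u\|$ and $\|\varphi\|$ are bounded in time. Constants may now depend on these bounds. Lemma 2 applies for a.e. $t$ with $g=\mu-\gamma(\varphi)$. So $\mu=-\varepsilon\Delta\varphi+\beta(\varphi)+\gamma(\varphi)$ in $L^2$, and
$$\varepsilon\|\Delta\varphi\|^2\le\|\nabla\mu\|\|\nabla\varphi\|+C\|\Delta\varphi\|,\qquad\|\nabla\varphi\|^2\le\|\varphi\|\|\Delta\varphi\|\le C\|\Delta\varphi\|.$$
These imply $\|\Delta\varphi\|^3\le C(1+\|\nabla\mu\|^2)$. By (3), we have $\|\varphi\|_{W^{1,4}}^4\le C(1+\|\Delta\varphi\|^3)$ and $\|u\|_4^4\le C\|u\|_{H^1}^2$. Thus
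$$\|u\|_4+\|\varphi\|_{W^{1,4}}\in L^4(0,T).\tag{12}$$

Lemma 2 and integration by parts also give, for $w\in V_\sigma$,
$$(\mu\nabla\varphi,w)=-\varepsilon(\Delta\varphi\,\nabla\varphi,w)=\varepsilon(\nabla\varphi\otimes\nabla\varphi,\nabla w).\tag{13}$$
Here we used that $w$ is orthogonal to $\nabla F_2(\varphi)$ and to $\nabla|\nabla\varphi|^2$.

### Step 2. The dual norm

Let $(u_i,\varphi_i,\mu_i)$, $i=1,2$, be weak solutions with the same mean $m$. Let $(u,\varphi,\mu)$ be the first minus the second. By (9b), $\varphi$ has mean zero. On the fixed space $Z=V_\sigma\times\{\zeta\in H^1:\int\zeta=0\}$, consider
$$a_t\big((w,\psi),(v,\zeta)\big)=s_t(w,v)+(\nabla\psi,\nabla\zeta).$$
These symmetric forms are uniformly bounded and coercive by (5). They are Lipschitz in $t$, in operator norm, by (7).

Put $q=(Gu,\varphi)\in H^1(0,T;Z')$. Define $z=(w,\psi)\in C([0,T];Z)$ by $a_t(z,\cdot)=q(t)$. Thus $w$ is as in Lemma 1, and $-\Delta\psi=\varphi$. Set
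$$Y=a_t(z,z)\simeq\|u\|_{V_\sigma'}^2+\|\varphi\|_{H^{-1}}^2,\qquad Q=\|u\|^2+\|\nabla\varphi\|^2 .$$
By symmetry of the forms,
$$Y(t)-Y(\tau)=\langle q(t)-q(\tau),z(t)+z(\tau)\rangle-(a_t-a_\tau)(z(t),z(\tau)).$$
Hence $Y$ is absolutely continuous, and for a.e. $t$,
$$\tfrac12Y'\le\langle(Gu)',w\rangle+\langle\varphi',\psi\rangle+CY.\tag{14}$$
Lemma 1, (3) and Poincaré's inequality give
$$Y\le CQ,\qquad\|\nabla w\|_4+\|\nabla\psi\|_4\le CY^{1/4}Q^{1/4},\qquad\|\nabla w\|_4\le C\|u\|\le C.\tag{15}$$

### Step 3. The differential inequality

Write $\eta_i=\eta(\varphi_i)$. For a.e. $t$ we have $\eta_1\in W^{1,4}$, so $\eta_1u\in\mathbf H^1$. This field need not be solenoidal, but Lemma 1 allows it as a test field. With (4), this gives
$$2(\eta_1E(u),E(w))=(\eta_1u,u)-((1+2K)w,\eta_1u)-2(u\otimes\nabla\eta_1,E(w)).$$
Since $\beta$ is monotone and $\gamma$ is Lipschitz,
$$(\nabla\mu,\nabla\psi)=(\mu,\varphi)\ge\varepsilon\|\nabla\varphi\|^2-C\|\varphi\|^2=\varepsilon\|\nabla\varphi\|^2-C(\nabla\varphi,\nabla\psi).$$
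Insert (9), (13) and these two relations into (14). With $c=\min(\eta_*,\varepsilon)$, we obtain
$$\tfrac12Y'+cQ\le CY+R_1+R_2,$$
where
$$\begin{aligned}R_1={}&\big(u_1\otimes u+u\otimes u_2+\varepsilon\nabla\varphi_1\otimes\nabla\varphi+\varepsilon\nabla\varphi\otimes\nabla\varphi_2,\nabla w\big)+2(u\otimes\nabla\eta_1,E(w))\\&+(\varphi u_1+\varphi_2u+C\nabla\varphi,\nabla\psi)+((1+2K)w,\eta_1u),\\ R_2={}&-2\big((\eta_1-\eta_2)E(u_2+\tilde u),E(w)\big).\end{aligned}$$

Let
$$\ell=1+\sum_{i=1}^2\big(\|u_i\|_4+\|\varphi_i\|_{W^{1,4}}\big),\qquad h=\|E(u_2+\tilde u)\|.$$
Then $h\in L^2(0,T)$, and $\ell\in L^4(0,T)$ by (12). Hölder's inequality with exponents $4,2,4$, together with (15), bounds all the terms of $R_1$ in the same way:
$$|R_1|\le C\ell\,Y^{1/4}Q^{3/4}\le\tfrac c2Q+C\ell^4Y.$$
If $\eta$ is constant, then $R_2=0$, and Gronwall's lemma gives $Y(t)\le CY(0)$. This is the stability assertion.

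In general, let $0<\alpha<1$. Use Hölder's inequality with exponents $2,\frac4\alpha,\frac2{1-\alpha},\frac4\alpha$, followed by (3) and (15):
$$|R_2|\le Ch\,\|\varphi\|_{4/\alpha}\|\nabla w\|^{1-\alpha}\|\nabla w\|_4^\alpha\le C\alpha^{-1/2}h\,Q^{1/2}Y^{(1-\alpha)/2}\le\tfrac c2Q+C\alpha^{-1}h^2Y^{1-\alpha}.$$
The constants do not depend on $\alpha$. Since $Y$ is bounded,
$$Y'\le\alpha^{-1}\lambda\,Y^{1-\alpha},\qquad\lambda=C(\ell^4+h^2)\in L^1(0,T).$$

### Step 4. Conclusion

For $\rho>0$, the last inequality gives $((Y+\rho)^\alpha)'\le\lambda$. Suppose that $Y(\tau)=0$. Integrating and letting $\rho\to0$, we find
$$Y(t)\le\Big(\int_\tau^t\lambda\Big)^{1/\alpha}\qquad(t\ge\tau).$$
Letting $\alpha\to0$ shows that $Y(t)=0$ as long as $\int_\tau^t\lambda\le\frac12$. Finitely many such intervals cover $[0,T]$. Equal initial data therefore give $u=0$ and $\varphi=0$, and then (9c) gives $\mu=0$. This proves part 2.

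## 7. The pressure

By (7),
$$\Pi_t=\mathbb I-G^{-1}\nabla_0\,(\operatorname{div}_0G^{-1}\nabla_0)^{-1}\operatorname{div}_0 ,$$
where the inverse acts from $H^{-1}$ to $H^1$ on mean-zero elements. So $t\mapsto\Pi_t$ is $C^1$ into the bounded operators on $\mathbf L^2(\Gamma_0)$. It is also uniformly bounded on $\mathbf H^1$.

Thus, if $w$ is any tangential test field, $\Pi_tw$ is a solenoidal test field. Since $u$ is orthogonal to gradients,
$$(u,w')=(u,\Pi_tw')=(u,(\Pi_tw)')-(u,\Pi_t'w).$$
Equation (9a) now gives
$$-\int_0^T(Gu,w')_0=\int_0^T\big[\mathcal N(\Pi_tw)+(u,\Pi_t'w)\big].$$
By (10) and (11), the right side is bounded by $C\|w\|_{L^2_{\mathbf H^1}}$. So $(Gu)'\in L^2_{\mathbf H^{-1}}$, and Lemma 4 gives $\partial^\circ u\in L^2_{\mathbf H^{-1}}$.

The residual $\mathcal R=(Gu)'-\mathcal N\in L^2_{\mathbf H^{-1}}$ vanishes on $V_\sigma$ for a.e. $t$. Define a mean-zero function $p(t)$ by
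$$(p,\zeta)_0=\langle\mathcal R,\nabla_0\Delta_0^{-1}\zeta\rangle\qquad\text{for all mean-zero }\zeta\in L^2(\Gamma_0).$$
By (3), $p\in L^2_{L^2}$. For $w\in\mathbf H^1$, the field $w-\nabla_0\Delta_0^{-1}\operatorname{div}_0w$ lies in $V_\sigma$. Hence $\langle\mathcal R,w\rangle=(p,\operatorname{div}w)$. By (8), this is the required equation.

Every mean-zero $L^2$ function is the divergence of a field in $\mathbf H^1$, so $p$ is unique. This proves part 3 and completes the proof of the theorem. ∎
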